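\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\oX}{\overline{X}}
\newcommand{\onabla}{\overline{\nabla}}
\newcommand{\odelta}{\overline{\delta}}
\newcommand{\oG}[1]{\overline{\Gamma_{#1}^+}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Critical trace inequalities]{Critical trace inequalities for the $k$-Hessian energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

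\begin{abstract}
Case and Wang showed that the $k$-Hessian energy, completed by a boundary term, is minimized among admissible functions with trace $f$ by the solution of $\sigma_k(D^2u)=0$. They asked whether the minimum controls the critical Lebesgue norm of $f$. We show that the answer is negative for every $k\geq2$ and every $(k-1)$-convex domain: the minimum is unbounded below on balls in $C^s$ precisely when $s\leq 2k/(k+1)$. We then prove the proposed inequality, with the optimal exponent, for nonpositive data satisfying a one-sided Robin condition, and without that condition on the half-space. The main tool is a trace inequality for all nonpositive admissible functions on a Lipschitz domain.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Consider a bounded smooth domain $X\subset\bR^n$ and write $M=\partial X$. When $n\geq3$, the classical Sobolev trace inequality splits into two statements:
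\begin{equation}
\label{eqn:model}
\int_X|\nabla u|^2\geq\oint_M f(u_f)_n,
\qquad
A\oint_M f(u_f)_n+B\oint_M f^2\geq\|f\|_{L^{2(n-1)/(n-2)}(M)}^2 .
\end{equation}
Here $f=u|_M$, $u_f$ is the harmonic extension of $f$, and the subscript $n$ denotes differentiation along the outward unit normal $\nu$. The first statement is the Dirichlet principle. The second says that the energy of the Dirichlet-to-Neumann map controls the critical norm of $f$. Its best constant $A$ was found by Escobar~\cite{Escobar} on the half-space and by Li and Zhu~\cite{LiZhu} in general.

From now on $2\leq k\leq n$. We call $u\in C^\infty(\oX)$ \emph{admissible} if $\sigma_j(D^2u)\geq0$ for $1\leq j\leq k$. We call $X$ \emph{$(k-1)$-convex} if the second fundamental form $L$ of $M$ satisfies $\sigma_j(L)>0$ for $1\leq j\leq k-1$. For admissible functions which vanish on $M$, the energy $-\int u\sigma_k(D^2u)$ is well understood. X.-J.\ Wang~\cite{Wang} proved the critical Sobolev inequality, Tian and Wang~\cite{TianWang} proved the Moser--Trudinger inequality, and Verbitsky~\cite{Verbitsky} replaced Lebesgue measure by general measures in $X$.

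Nonzero boundary values were treated by Case and Wang~\cite{CW}. By a \emph{boundary operator} we mean a $k$-linear expression $B_k(u^1,\dotsc,u^k)$ in the values $u^i$, the tangential derivatives $\onabla u^i,\bar D^2u^i$ and the normal derivatives $u^i_n$, with smooth coefficients, such that
\[ \mQ_k(u^0,\dotsc,u^k):=-\int_X u^0\sigma_k(D^2u^1,\dotsc,D^2u^k)+\oint_M u^0B_k(u^1,\dotsc,u^k) \]
is symmetric. Put $B_k(u):=B_k(u,\dotsc,u)$ and $\mE_k(u):=\mQ_k(u,\dotsc,u)$. Case and Wang constructed such operators and proved the analogue of the first half of~\eqref{eqn:model}: if $X$ is $(k-1)$-convex and $u$ is admissible with trace $f$, then
\begin{equation}
\label{eqn:CW}
\mE_k(u)\geq\mF_k(f):=\oint_M f\,\mB_k(f),\qquad \mB_k(f):=B_k(u_f).
\end{equation}
Here $u_f\in C^{1,1}(\oX)$ now denotes the $k$-convex solution of $\sigma_k(D^2u_f)=0$ with trace $f$. They asked whether the second half also persists; that is, whether for $n>2k$ there are positive constants $A,B$ with
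\begin{equation}
\label{eqn:question}
A\,\mF_k(f)+B\oint_M|f|^{k+1}\geq\|f\|_{L^q(M)}^{k+1},\qquad q:=\frac{(k+1)(n-1)}{n-2k}.
\end{equation}
Versions of~\eqref{eqn:CW} were later found for the $\sigma_k$-curvature~\cite{CW2} and for the complex Hessian~\cite{WangXu}, and a critical trace inequality for the conformally invariant $\sigma_2$-functional on the ball was proved in~\cite{CW3}. We know of no earlier result on~\eqref{eqn:question} with $k\geq2$.

In this article we answer the question and prove corrected forms of~\eqref{eqn:question}. First, the inequality is false for every domain and every boundary operator, and we locate the exact regularity at which $\mF_k$ stops being bounded below.

\begin{theorem}
\label{thm:false}
Let $X$ be a bounded $(k-1)$-convex domain, let $B_k$ be any boundary operator, and set $s_k=2k/(k+1)$.
\begin{enumerate}
\item For every $g\in C^\infty(M)$ and every $\delta>0$,
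\[ \inf\bigl\{\mF_k(f): f\in C^\infty(M),\ \|f-g\|_{C^{s_k}(M)}\leq\delta\bigr\}=-\infty . \]
\item If $s>s_k$, then $|\mF_k(f)|\leq C\|f\|_{C^s(M)}^{k+1}$ for all $f\in C^\infty(M)$.
\end{enumerate}
\end{theorem}

Thus~\eqref{eqn:question} fails even for data which are $C^1$-close to the constant $-1$. Also, $\mF_k$ is unbounded below on balls in the trace space $W^{\frac{2k-1}{k+1},k+1}(M)$ considered in~\cite{CW}.

The counterexamples have large outward normal derivative. Our second result shows that there is no other obstruction for nonpositive data. To cover all dimensions, set
\[ \mY:=\begin{cases} L^q(M), & n>2k,\\ \text{the Orlicz space }\exp L^{(k+1)/k}(M), & n=2k,\\ L^\infty(M), & n<2k.\end{cases} \]
Boundary operators are not unique, so we normalize their leading part. Call $B_k$ \emph{standard} if
\[ B_k(u)-\int_0^{u_n}\sigma_{k-1}(\bar D^2u+sL)\,ds \]
is a sum of terms, each the product of a smooth coefficient, a power of $u$, $l$ components of $\onabla u$ and a $j\times j$ minor of $\bar D^2u$, with $2j+l\leq2k-2$. The operators constructed in~\cite{CW} have this form, and Proposition~\ref{prop:model} gives one in closed form for every $k$.

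\begin{theorem}
\label{thm:robin}
Let $X$ be a bounded $(k-1)$-convex domain and let $B_k$ be standard. There is a constant $A=A(X,k)$, and for each $\Lambda>0$ a constant $B$, with the following property. If $f\in C^\infty(M)$ satisfies
\begin{equation}
\label{eqn:robin}
f\leq0,\qquad (u_f)_n\leq\Lambda|f|,
\end{equation}
then every admissible $u$ with trace $f$ satisfies
\[ A\,\mE_k(u)+B\oint_M|f|^{k+1}\geq A\,\mF_k(f)+B\oint_M|f|^{k+1}\geq\|f\|_{\mY}^{k+1}. \]
\end{theorem}

Condition~\eqref{eqn:robin} holds as soon as some admissible extension of $f\leq0$ satisfies $u_n\leq\Lambda|u|$, because $u\leq u_f$. Every smooth $f<0$ satisfies it for some $\Lambda$. It plays the role of the positivity of the mean curvature assumed in~\cite{CW3}. The exponents defining $\mY$ cannot be increased, and $B$ must grow at least like $\Lambda^k$; see Remark~\ref{rk:sharp}.

When the boundary is flat, neither~\eqref{eqn:robin} nor a lower-order term is needed. In this case we take $B_k(u)=u_n\sigma_{k-1}(\bar D^2u)$.

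\begin{theorem}
\label{thm:half}
Let $n>2k$ and $X=\{x_n<0\}$. Let $u$ be admissible, with $|D^ju|=O(|x|^{-\gamma-j})$ at infinity for $j\leq2$ and some $\gamma>\frac{n-2k}{k+1}$. Then
\[ \mE_k(u)\geq c(n,k)\|u\|_{L^q(\bR^{n-1})}^{k+1},\qquad c(n,k)>0. \]
\end{theorem}

Both positive results rest on an inequality which requires no boundary condition and no convexity of $X$. With $T_{k-1}$ the Newton tensor, set
\[ \mD_k(u):=\int_X T_{k-1}(D^2u)(\nabla u,\nabla u). \]

\begin{theorem}
\label{thm:newton}
Let $X$ be a bounded Lipschitz domain. Every admissible $u\leq0$ satisfies
\[ \|u\|_{\mY}^{k+1}\leq C\,\mD_k(u)+C\|u\|_{L^1(X)}^{k+1},\qquad C=C(X,k). \]
\end{theorem}

On smooth domains $\mD_k-k\mE_k$ is a boundary integral; see~\eqref{eqn:ED}. Hence Theorem~\ref{thm:newton} is a version of~\eqref{eqn:question} valid for all $f\leq0$, at the price of an explicit correction term and an interior $L^1$-norm. For $k=2$ we show that the coefficient of the correction is optimal.

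Two matters are left open. We do not determine the best constant $A$. We also do not know whether the second condition in~\eqref{eqn:robin} can be weakened to its local consequence $\bar D^2f+\Lambda|f|L\in\oG{k-1}$.

Section~\ref{sec:bg} contains the algebraic and analytic background. In Section~\ref{sec:polarized} we describe all boundary operators. Theorem~\ref{thm:false} is proved in Section~\ref{sec:counter}, Theorems~\ref{thm:half} and~\ref{thm:newton} in Section~\ref{sec:pointwise}, and Theorem~\ref{thm:robin} in Section~\ref{sec:lower}. Section~\ref{sec:two} treats $k=2$.

\section{Preliminaries}
\label{sec:bg}

\subsection{The $\Gamma_k^+$-cone}
Let $\Gamma_k^+$ be the open convex cone of symmetric matrices with $\sigma_1,\dotsc,\sigma_k>0$. The Newton tensors are given by $T_{-1}=0$ and $T_j(A)=\sigma_j(A)I-AT_{j-1}(A)$. The tensor $T_j$ is the derivative of $\sigma_{j+1}$, and its entries are linear combinations of $j\times j$ minors. For a unit vector $\xi$ we have $T_j(A)(\xi,\xi)=\sigma_j(A|_{\xi^\perp})$, so
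\begin{equation}
\label{eqn:rankone}
T_j(A+t\,\xi\otimes\xi)(\xi,\xi)=T_j(A)(\xi,\xi).
\end{equation}
We use the following standard facts~\cite{Garding,CNS}. The polarization of $\sigma_k$ is nonnegative on $\oG{k}$. If $A\in\oG{k}$, then $A|_{\xi^\perp}\in\oG{k-1}$, and $0\leq T_j(A)\leq n\sigma_j(A)I$ for $j<k$.

\begin{lemma}
\label{lem:algebra}
Let $A\in\oG{k}$.
\begin{enumerate}
\item For $j<k$, every $j\times j$ minor of $A$ is at most $C\sigma_j(A)$ in absolute value.
\item Let $\lambda^-$ be the negative part of the least eigenvalue of $A$, and let $\tau$ be the least eigenvalue of $T_{k-1}(A)$. Then $(\lambda^-)^k\leq k\,\sigma_1(A)\,\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda_1\geq\dotsb\geq\lambda_n$ be the eigenvalues, and write $\lambda|i$ for the list with $\lambda_i$ removed.

(1) We have $|\lambda_i|\sigma_{j-1}(\lambda|i)=|\sigma_j(\lambda)-\sigma_j(\lambda|i)|\leq C\sigma_j(\lambda)$ and $\lambda|i\in\oG{k-1}$. By induction, every product of $j$ eigenvalues with distinct indices is bounded by $C\sigma_j(\lambda)$. These products are the eigenvalues of the matrix of $j\times j$ minors.

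(2) Assume $\lambda_n<0$ and set $\lambda'=\lambda|1\in\oG{k-1}$, so that $\tau=\sigma_{k-1}(\lambda')$. The inequality $\sigma_k(\lambda)\geq0$ reads $-\sigma_k(\lambda')\leq\lambda_1\tau$. Since $\sigma_1(\lambda')\geq0$,
\[ \sum_{i\geq2}\lambda_i^2\sigma_{k-2}(\lambda'|i)=\sigma_1(\lambda')\sigma_{k-1}(\lambda')-k\sigma_k(\lambda')\leq k\sigma_1(\lambda)\tau . \]
Each summand is nonnegative. For $1\leq j\leq k-2$, the inequality $\sigma_j(\lambda')\geq0$ reads $\sigma_j(\lambda'|n)\geq\lambda^-\sigma_{j-1}(\lambda'|n)$. Hence the summand with $i=n$ is at least $(\lambda^-)^k$.
\end{proof}

When the argument of $\sigma_j$ or $T_j$ is omitted, it is $D^2u$. The tensors $T_j$ are divergence-free and $\langle T_j,D^2u\rangle=(j+1)\sigma_{j+1}$. Hence, for $l\geq2$,
\begin{equation}
\label{eqn:div}
\dv\bigl(|\nabla u|^lT_{j-1}\nabla u\bigr)=(j+l)\sigma_j|\nabla u|^l-l|\nabla u|^{l-2}T_j(\nabla u,\nabla u).
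\end{equation}

\subsection{The boundary}
Along $M$ we write $f=u|_M$, $w=u_n$ and
\[ a=\bar D^2f,\qquad h=D^2u|_{TM}=a+wL,\qquad b=D^2u(\nu,\cdot)|_{TM}=\onabla w-L\onabla f . \]
For any function $v$,
\begin{equation}
\label{eqn:flux}
T_j(\nabla v,\nu)=v_n\sigma_j(h)-T_{j-1}(h)(\onabla v,b).
\end{equation}
The symmetry of $D^3u$ gives $h_{\alpha\beta,\gamma}-h_{\alpha\gamma,\beta}=L_{\alpha\beta}b_\gamma-L_{\alpha\gamma}b_\beta$. Applying this to an extension of $f$ with constant normal derivative $s$, we obtain
\begin{equation}
\label{eqn:codazzi}
\odelta\,T_j(a+sL)=-\Bigl(\frac{d}{ds}T_j(a+sL)\Bigr)L\onabla f,
\end{equation}
where $\odelta$ is the divergence on $M$; compare~\cite[Lemma~4.1]{CW}. We also set
\[ [u]:=\|f\|_{C^2(M)}+\|w\|_{C^0(M)} . \]

\subsection{The Dirichlet problem}
Let $X$ be bounded and $(k-1)$-convex. For $f\in C^\infty(M)$ and $0<\delta\leq1$ there is a unique admissible $u_f^\delta\in C^\infty(\oX)$ with trace $f$ and $\sigma_k(D^2u_f^\delta)=\delta$; see~\cite{CNS}. These functions are bounded in $C^2(\oX)$ and converge to $u_f$ in $C^1(\oX)$ as $\delta\to0$; see~\cite{ITW}. In particular $\mE_k(u_f^\delta)\to\mF_k(f)$.

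Put $\rho:=u_0^1$. Then $D^2\rho\in\Gamma_k^+$ on $\oX$, $\rho<0$ in $X$, and $\rho_n>0$ on $M$. Let $\tilde f$ be an extension of $f$ with comparable $C^2$-norm. Comparison with $\tilde f\pm C(\|f\|_{C^2}+\delta^{1/k})\rho$, and comparison of two solutions with each other, give
\begin{equation}
\label{eqn:barrier}
[u_f^\delta]\leq C\bigl(\|f\|_{C^2}+\delta^{1/k}\bigr),\qquad \|u_f^\delta-u_g^\delta\|_{C^0(\oX)}\leq\|f-g\|_{C^0(M)} .
\end{equation}

\section{The polarized functional}
\label{sec:polarized}

We begin with an explicit boundary operator. Define
\[ S:=\int_0^wT_{k-2}(a+sL)\,ds,\qquad V:=T_{k-2}(a)L\onabla f . \]

\begin{proposition}
\label{prop:model}
The polarization of
\[ B_k^\circ(u):=\int_0^w\sigma_{k-1}(a+sL)\,ds+\frac1{k+1}\Bigl(\odelta(fV)+\langle V,\onabla f\rangle\Bigr) \]
is a standard boundary operator. Its energy satisfies
\begin{equation}
\label{eqn:ED}
k\,\mE_k^\circ(u)=\mD_k(u)-\oint_MS(\onabla f,\onabla f)-\oint_Mf\langle V,\onabla f\rangle .
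\end{equation}
\end{proposition}

\begin{proof}
Expand $\odelta(fV)$ using~\eqref{eqn:codazzi} and $aT_{k-2}(a)=\sigma_{k-1}(a)I-T_{k-1}(a)$. This shows that $B_k^\circ$ has the form required of a standard operator. To prove the symmetry, put
\[ \Theta_u(v):=-\int_Xv\sigma_k+\oint_Mv\int_0^w\sigma_{k-1}(a+sL)\,ds,\qquad \Theta'(\phi,v):=\frac{d}{dt}\Big|_{t=0}\Theta_{u+t\phi}(v). \]
Then $\mE_k^\circ(u)=\Theta_u(u)$, and
\[ \Theta'(\phi,v)=-\int_Xv\langle T_{k-1},D^2\phi\rangle+\oint_Mv\bigl(\phi_n\sigma_{k-1}(h)+\langle S,\bar D^2\phi\rangle\bigr). \]
By~\eqref{eqn:codazzi}, $\odelta S=T_{k-2}(h)b+V$. Integrating by parts in $X$ and on $M$ and using~\eqref{eqn:flux}, we find
\[ \Theta'(\phi,v)=\int_XT_{k-1}(\nabla\phi,\nabla v)-\oint_MS(\onabla\phi,\onabla v)-\oint_Mv\langle V,\onabla\phi\rangle . \]
Homogeneity gives $\Theta'(u,v)=k\Theta_u(v)$, and the choice $v=u$ yields~\eqref{eqn:ED}. The derivative of $\mE_k^\circ$ in the direction $v$ is
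\begin{align*}
\Theta_u(v)+\Theta'(v,u)&=(k+1)\Theta_u(v)+\oint_M\bigl(v\langle V,\onabla f\rangle-f\langle V,\onabla v\rangle\bigr)\\
&=(k+1)\Bigl(-\int_Xv\sigma_k+\oint_MvB_k^\circ(u)\Bigr).
\end{align*}
So the form associated with $B_k^\circ$ is the polarization of $\mE_k^\circ$, which is symmetric.
\end{proof}

\begin{lemma}
\label{lem:general}
Every boundary operator has the form $B_k(u)=B_k^\circ(u)+P(f)$, where $P$ is a polynomial in $f,\onabla f,a$. The part $P_x(a)$ of $P$ which has degree $k$ in $a$ vanishes when $a$ has rank one.
\end{lemma}

\begin{proof}
The form $\oint u^0(B_k-B_k^\circ)(u^1,\dotsc,u^k)$ is symmetric and vanishes when $u^0|_M=0$. It therefore depends only on the traces of its arguments, which is the first claim. Next, evaluate it on the traces $\chi e^{\sqrt{-1}N\theta_i\phi}$, where $\chi,\phi\in C^\infty(M)$ and $\theta_0+\dotsb+\theta_k=0$. The coefficient of $N^{2k}$ is
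\[ (-1)^k\theta_1^2\dotsm\theta_k^2\oint_M\chi^{k+1}P_x(d\phi\otimes d\phi), \]
and this must be symmetric in $\theta_0,\dotsc,\theta_k$. Permuting $(-k,1,\dotsc,1)$ and using $k\geq2$ shows that the integral vanishes. Since $\chi$ and $\phi$ are arbitrary, the second claim follows.
\end{proof}

\begin{lemma}
\label{lem:lipschitz}
If $u^1,\dotsc,u^k$ are admissible and $v\in C^\infty(\oX)$, then
\[ |\mQ_k(v,u^1,\dotsc,u^k)|\leq C\|v\|_{C^0(\oX)}[u^1]\dotsm[u^k]. \]
In particular, $|\mE_k(u)-\mE_k(u')|\leq C\|u-u'\|_{C^0(\oX)}([u]+[u'])^k$ for admissible $u,u'$.
\end{lemma}

\begin{proof}
The function $\sigma_k(D^2u^1,\dotsc,D^2u^k)$ is nonnegative. The identity $\mQ_k(1,u^1,u^2,\dotsc)=\mQ_k(u^1,1,u^2,\dotsc)$ shows that its integral is
\[ \oint_M\bigl(B_k(u^1,\dotsc,u^k)-u^1B_k(1,u^2,\dotsc,u^k)\bigr)\leq C[u^1]\dotsm[u^k]. \]
This proves the first estimate. The second follows by telescoping.
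\end{proof}

\section{Construction of the counterexample}
\label{sec:counter}

In this section $X$ is bounded and $(k-1)$-convex and $B_k$ is arbitrary. We construct functions supported in thin parallel ridges along $M$. Their level sets have $(k-1)$-th mean curvature close to zero, so $\mD_k$ is small and the boundary term in~\eqref{eqn:ED} dominates.

\begin{proposition}
\label{prop:ridges}
There are constants $c,C>0$ and, for all small $\eps>0$, admissible functions $v_\eps$ such that
\[ 0\leq v_\eps\leq C\eps,\qquad \|v_\eps\|_{C^1(M)}\leq C\eps^{1/2},\qquad [v_\eps]\leq C,\qquad \mE_k(v_\eps)\leq-c\eps . \]
\end{proposition}

\begin{proof}
Choose coordinates with $0\in M$ and $\nu(0)=e_n$. Put $L_0=L(0)$, $E=e_1\otimes e_1$,
\[ \beta=T_{k-2}(L_0)(e_1,e_1)>0,\qquad \kappa_0=\sigma_{k-1}(L_0)/\beta . \]
Then $\sigma_{k-1}(L_0-tE)=\beta(\kappa_0-t)$, so $L_0-tE\in\Gamma_{k-1}^+$ for $0\leq t<\kappa_0$. Let $0<\eta<\beta\kappa_0/2$, to be fixed later, and set $\kappa=\kappa_0-\eta/\beta$. Thus $\sigma_{k-1}(L_0-\kappa E)=\eta$.

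Choose $K>0$ so large that $(L_0-\kappa E)\oplus K\in\Gamma_k^+$. Let $d$ be the signed distance to $M$, negative in $X$, and put $\varrho=d+Kd^2/2$. Then $D^2\varrho(0)=L_0\oplus K$. Let $\xi=\onabla x_1$. Choose $r>0$ so small that $M\cap\{|x|\leq2r\}$ is a graph with small slope on which $T_{k-2}(L)(\xi,\xi)\geq\beta/2$, and so that on $\oX\cap\{|x|\leq2r\}$
\begin{equation}
\label{eqn:choice}
\varrho\leq d/2,\qquad D^2\varrho-\kappa E\in\Gamma_k^+,\qquad T_{k-1}(D^2\varrho-\kappa E)(\nabla\varrho,\nabla\varrho)\leq2\eta .
\end{equation}
Below, $O(\cdot)$ may depend on $\eta,K,r$, while $c_0$ and $C_0$ do not.

Fix a smooth convex function $G$ with $G=0$ on $(-\infty,-1]$ and $G'>0$ on $(-1,\infty)$. For $j\in\mathbb{Z}$ put $y_j=x_1-3j\sqrt{\eps/\kappa}$ and
\[ \psi_j=\varrho-\frac\kappa2y_j^2-\eps\frac{|x|^2}{r^2},\qquad v_\eps=\eps\sum_jG(\psi_j/\eps)\quad\text{on }\oX\cap\{|x|\leq2r\}. \]
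On the support of the $j$-th term we have $|x|\leq r$, $|d|\leq2\eps$ and $|y_j|\leq\sqrt{2\eps/\kappa}$. So the supports are disjoint, and $v_\eps$ extends smoothly by zero. On the $j$-th support, $\nabla\psi_j=\nabla\varrho+O(\eps^{1/2})$, $D^2\psi_j=D^2\varrho-\kappa E+O(\eps)$, and
\[ D^2v_\eps=G'D^2\psi_j+\eps^{-1}G''\,\nabla\psi_j\otimes\nabla\psi_j . \]
Hence $v_\eps$ is admissible for small $\eps$. By~\eqref{eqn:rankone} and~\eqref{eqn:choice}, the integrand of $\mD_k(v_\eps)$ is at most $3\eta\,G'(0)^{k+1}$. Therefore
\begin{equation}
\label{eqn:Dsmall}
\mD_k(v_\eps)\leq C_0\,\eta\,r^{n-1}\eps .
\end{equation}

On $M$ we have $\varrho=0$ and $\varrho_n=1$. So, on the $j$-th support, the boundary data of $v_\eps$ satisfy $f=O(\eps)$ and
\[ \onabla f=-\kappa y_jG'\xi+O(\eps),\qquad a=\theta\,\xi\otimes\xi+O(\eps^{1/2}),\qquad w=G'+O(\eps^{1/2}), \]
where $\theta=\eps^{-1}\kappa^2y_j^2G''-\kappa G'=O(1)$. This gives the first three estimates of the proposition. By~\eqref{eqn:rankone},
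\[ S(\onabla f,\onabla f)=\frac{\kappa^2y_j^2(G')^{k+1}}{k-1}\,T_{k-2}(L)(\xi,\xi)+O(\eps^{3/2}). \]
The leading term is nonnegative. Consider the part of $M$ where $|x|\leq r/2$ and $\eps/2\leq\kappa y_j^2\leq\eps$ for some $j$. It fills a definite proportion of $M\cap\{|x|\leq r\}$, and on it $G'\geq G'(-3/4)$. Since $\kappa\geq\kappa_0/2$, it follows that for small $\eps$
\begin{equation}
\label{eqn:Slarge}
\oint_MS(\onabla f,\onabla f)\geq c_0\,r^{n-1}\eps .
\end{equation}
Finally, $f\langle V,\onabla f\rangle=O(\eps^2)$, and Lemma~\ref{lem:general} gives $fP(f)=O(\eps^{3/2})$. By~\eqref{eqn:ED},
\[ k\,\mE_k(v_\eps)\leq(C_0\eta-c_0)r^{n-1}\eps+O(\eps^{3/2}). \]
It remains to take $\eta<c_0/C_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
(1) Put $z_\eps=\eps^{-1/(k+1)}v_\eps$, so that $\mE_k(z_\eps)\leq-c$. Fix an admissible $u$ and $t>0$, and expand $\mE_k(u+tz_\eps)$. By Lemma~\ref{lem:lipschitz}, the term with $i$ copies of $z_\eps$, $1\leq i\leq k$, is $O(\eps^{(k+1-i)/(k+1)})$. Hence
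\[ \mE_k(u+tz_\eps)\leq\mE_k(u)-\tfrac12ct^{k+1} \]
for small $\eps$. Starting from an admissible extension $u^0$ of $g$, we can thus choose $\eps_{i+1}\leq\eps_i/4$ inductively so that $u^N=u^0+t\sum_{i\leq N}z_{\eps_i}$ satisfies $\mE_k(u^N)\to-\infty$. By~\eqref{eqn:CW}, the traces $f^N$ satisfy $\mF_k(f^N)\to-\infty$.

Write $s=s_k\in(1,2)$. We have $\|z_\eps\|_{C^j(M)}\leq C\eps^{(s-j)/2}$ for $j=1,2$. Thus $\|f^N-g\|_{C^1}\leq Ct$, and the oscillation of $\onabla(f^N-g)$ over a distance $\ell$ is at most
\[ Ct\sum_i\min\bigl\{\eps_i^{(s-1)/2},\ \ell\,\eps_i^{(s-2)/2}\bigr\}\leq Ct\,\ell^{s-1}. \]
So $\|f^N-g\|_{C^s}\leq Ct$, and $t$ is arbitrary.

(2) Lemma~\ref{lem:lipschitz} and~\eqref{eqn:barrier} give, in the limit $\delta\to0$,
\[ |\mF_k(g)-\mF_k(g')|\leq C\|g-g'\|_{C^0}\bigl(\|g\|_{C^2}+\|g'\|_{C^2}\bigr)^k . \]
We may assume $s<2$ and $\|f\|_{C^s}=1$. Mollification gives smooth functions $g_j$, bounded in $C^2(M)$ in terms of $\|f\|_{C^2}$, with $\|f-g_j\|_{C^0}\leq C2^{-js}$ and $\|g_j\|_{C^2}\leq C2^{j(2-s)}$. Then $|\mF_k(g_0)|\leq C$, $\mF_k(g_j)\to\mF_k(f)$, and
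\[ |\mF_k(g_{j+1})-\mF_k(g_j)|\leq C2^{j(2k-(k+1)s)} . \]
These bounds are summable because $s>s_k$.
\end{proof}

\section{A pointwise estimate}
\label{sec:pointwise}

For admissible $u$, let $e:=\tau|\nabla u|^2$, where $\tau$ is the least eigenvalue of $T_{k-1}(D^2u)$. A negative convex function on a segment cannot be much larger in absolute value at an endpoint than at the midpoint, and Lemma~\ref{lem:algebra} says that $e$ controls the failure of convexity. This leads to the following bound. It resembles Labutin's Wolff potential estimate~\cite{Labutin}, with $e$ in place of the Hessian measure, but it holds at the vertex of a cone.

\begin{proposition}
\label{prop:pointwise}
Let $\Sigma\Subset\Sigma'$ be concentric caps in $S^{n-1}$. Let $u\leq0$ be admissible on $\{x+r\omega:0\leq r\leq4R,\ \omega\in\Sigma'\}$. For $j\geq0$ set $r_j=2^{-j}R$ and
\[ \Omega_j=\{x+r\omega:r_j\leq r\leq2r_j,\ \omega\in\Sigma\},\qquad \alpha_j=\Bigl(r_j^{2k-n}\int_{\Omega_j}e\Bigr)^{\frac1{k+1}} . \]
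Then, with $C=C(n,k,\Sigma,\Sigma')$,
\[ |u(x)|\leq\frac2{|\Sigma|}\int_\Sigma|u(x+R\omega)|\,d\omega+C\sum_{j\geq0}\alpha_j . \]
\end{proposition}

\begin{proof}
Let $t>0$. Since $T_1\geq0$, we have $D^2u(\nabla u,\nabla u)\leq|\nabla u|^2\Delta u$. Hence
\[ \dv\frac{\nabla u}{t+|\nabla u|}\geq\frac{t\,\Delta u}{(t+|\nabla u|)^2}\geq0 . \]
The vector field on the left is $C^1$ and has length at most one. Integrating against a cutoff function adapted to $\Omega_j$ gives
\[ \int_{\Omega_j}\frac{\Delta u}{(t+|\nabla u|)^2}\leq\frac{Cr_j^{n-1}}{t}. \]
Where $|\nabla u|\geq t$, Lemma~\ref{lem:algebra} gives $(\lambda^-)^k\leq4k\,e\,\Delta u/(t+|\nabla u|)^2$. By H\"older's inequality, which applies because $k\geq2$,
\begin{equation}
\label{eqn:shell}
\begin{split}
r_j^{1-n}\int_{\Omega_j\cap\{|\nabla u|\geq t\}}\lambda^-
&\leq Cr_j^{1-n}\Bigl(\int_{\Omega_j}e\Bigr)^{\frac1k}\Bigl(\frac{r_j^{n-1}}t\Bigr)^{\frac1k}|\Omega_j|^{1-\frac2k}\\
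&\leq Ct^{-\frac1k}\Bigl(\frac{\alpha_j}{r_j}\Bigr)^{1+\frac1k}.
\end{split}
\end{equation}

Put $\phi(r,\omega)=\partial_r\bigl(u(x+r\omega)\bigr)$ and $p(\omega)=|u(x+R\omega)|/R$. Then $\partial_r\phi\geq-\lambda^-$. Since $u(x+2R\omega)\leq0$, the mean value theorem gives $\phi(\cdot,\omega)\leq p(\omega)$ somewhere in $[R,2R]$.

Suppose that $r\leq R$ and $\phi(r,\omega)\geq p(\omega)+2t$. Between $r$ and the first later radius at which $\phi=p+t$, the function $\phi$ drops by at least $t$ while $|\nabla u|\geq t$. So the integral of $\lambda^-1_{\{|\nabla u|\geq t\}}$ along this ray, from $r$ to $2R$, is at least $t$. Integrating in $\omega$ and using~\eqref{eqn:shell},
\[ \bigl|\{\omega\in\Sigma:\phi(r,\omega)-p(\omega)\geq2t\}\bigr|\leq C\Bigl(\frac{N(r)}t\Bigr)^{1+\frac1k},\qquad N(r):=\sum_{j:\,2r_j>r}\frac{\alpha_j}{r_j}. \]
The left-hand side is also at most $|\Sigma|$. Integrating in $t$ gives $\int_\Sigma(\phi-p)_+\,d\omega\leq CN(r)$. Finally,
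\[ |u(x)|=|u(x+R\omega)|+\int_0^R\phi\,dr\leq2|u(x+R\omega)|+\int_0^R(\phi-p)_+\,dr . \]
Average over $\Sigma$ and use $\int_0^RN(r)\,dr\leq2\sum_j\alpha_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:newton}]
Put $E:=\int_Xe\leq\mD_k(u)$. Each $x\in M$ is the vertex of a cone $K_x\subset\oX$, of fixed aperture and fixed length $4R_0$, on which $\dist(z,M)\geq c|z-x|$. The cones can be taken to be translates of finitely many fixed cones. Choose $R\in[R_0/2,R_0]$, depending on $x$, so that the first term in Proposition~\ref{prop:pointwise} is at most $C\|u\|_{L^1(X)}$. If $E=0$ we are done, so by homogeneity assume $E=1$. Define
\[ J(x)^{k+1}:=\int_{K_x}|z-x|^{1-n}e(z)\,dz . \]
For fixed $z$, the set of $x$ with $z\in K_x$ has measure at most $C\dist(z,M)^{n-1}$. Thus $\oint J^{k+1}\leq C$. Moreover,
\[ \alpha_j\leq Cr_j^{\frac{2k-1}{k+1}}J(x),\qquad \sum_jr_j^{n-2k}\alpha_j^{k+1}\leq1 . \]
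Following Hedberg~\cite{Hedberg}, we use the first bound for $r_j\leq r$ and the second for $r_j>r$.

If $n>2k$, the choice $r=J^{-(k+1)/(n-1)}$ gives
\begin{equation}
\label{eqn:hedberg}
\sum_j\alpha_j\leq C\Bigl(r^{\frac{2k-1}{k+1}}J+r^{-\frac{n-2k}{k+1}}\Bigr)\leq CJ^{\frac{k+1}q}.
\end{equation}
If $n=2k$, H\"older's inequality and the choice $r=R(2+J)^{-(k+1)/(2k-1)}$ give
\[ \sum_j\alpha_j\leq C\bigl(\log(2+J)\bigr)^{k/(k+1)} . \]
If $n<2k$, the second bound alone gives $\sum_j\alpha_j\leq C$. In each case the right-hand side has bounded norm in $\mY$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $\bar\sigma_j$ and $\bar T_j$ be formed from the Hessian in the variables $x_1,\dotsc,x_{n-1}$. Each horizontal slice of $u$ is subharmonic and tends to zero, so $u\leq0$. We have
\[ \sigma_k=\bar\sigma_k+u_{nn}\bar\sigma_{k-1}-\bar T_{k-2}(\onabla u_n,\onabla u_n). \]
Write $\equiv$ for equality up to a horizontal divergence. Two integrations by parts give
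\[ uu_n\langle\bar T_{k-2},\bar D^2u_n\rangle\equiv-u\,\bar T_{k-2}(\onabla u_n,\onabla u_n)+\tfrac{k-1}2u_n^2\bar\sigma_{k-1}, \]
and therefore
\[ \partial_n(uu_n\bar\sigma_{k-1})\equiv\tfrac{k+1}2u_n^2\bar\sigma_{k-1}+u(\sigma_k-\bar\sigma_k). \]
By~\eqref{eqn:div} on the slices, $-k\,u\bar\sigma_k\equiv\bar T_{k-1}(\onabla u,\onabla u)\equiv\frac{k+1}2\bar\sigma_{k-1}|\onabla u|^2$. All vector fields involved are $O(|x|^{-(k+1)\gamma-2k+1})$, so their flux through large hemispheres tends to zero. Since $\bar\sigma_{k-1}=T_{k-1}(e_n,e_n)\geq\tau$, we conclude that
\[ \mE_k(u)=\frac{k+1}2\int_X\bar\sigma_{k-1}\Bigl(u_n^2+\frac1k|\onabla u|^2\Bigr)\geq\frac12\int_Xe . \]
Now repeat the previous proof with infinite vertical cones. The constant in~\eqref{eqn:hedberg} is independent of $R$, and the first term in Proposition~\ref{prop:pointwise} tends to zero as $R\to\infty$. Hence $\|u\|_{L^q(\bR^{n-1})}^{k+1}\leq C\int_Xe$.
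\end{proof}

\section{The lower-order terms}
\label{sec:lower}

In this section $X$ is bounded and $(k-1)$-convex, $B_k$ is standard, and $\Lambda>0$. Constants may depend on $\Lambda$. We first compare $\mE_k$ with $\mD_k$ under an exact Robin condition. The integrations by parts are in the spirit of the gradient estimates of Trudinger and Wang~\cite{TW}.

\begin{proposition}
\label{prop:compare}
Let $u\leq0$ be admissible, with $u_n=\Lambda|u|$ on $M$. Then
\[ \mD_k(u)\leq2k\,\mE_k(u)+C\|u\|_{L^1(X)}^{k+1},\qquad \|u\|_{L^1(X)}\leq C\|f\|_{L^1(M)} . \]
\end{proposition}

We keep the hypotheses of Proposition~\ref{prop:compare} in the next two lemmas. Put $U=-u$. Let $\mI$ be the set of pairs of nonnegative integers $(j,l)$ with $j\leq k-1$ and $j+l\leq k+1$, and call $2j+l$ the \emph{weight} of $(j,l)$. Define
\[ Z_{j,l}:=\int_XU^{k+1-j-l}|\nabla u|^l\sigma_j,\qquad W_m:=\sum_{(j,l)\in\mI,\ 2j+l\leq m}Z_{j,l}. \]
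The largest weight is $2k$, and it is attained only at $(k-1,2)$.

A \emph{boundary term of weight at most $m$} is a finite sum of functions
\[ c(x)\,U^{k+1-j-l}\,\Psi(\nabla u)\,\mathfrak m,\qquad (j,l)\in\mI,\quad 2j+l\leq m . \]
Here $c\in C^\infty(M)$ is supported where an orthonormal frame is given, $\mathfrak m$ is a $j\times j$ minor of $h$ in that frame, and $\Psi(p)$ is a monomial of degree $l$ in $p_1,\dotsc,p_n,|p|$. The Robin condition gives $b=-(\Lambda I+L)\onabla f$, so~\eqref{eqn:flux} becomes
\begin{equation}
\label{eqn:robinflux}
T_j(\nabla u,\nu)=\Lambda U\sigma_j(h)+T_{j-1}(h)\bigl(\onabla f,(\Lambda I+L)\onabla f\bigr).
\end{equation}
This expression contributes weight $2j$, rather than $2j+1$.

\begin{lemma}
\label{lem:stokes}
If $\Phi$ is a boundary term of weight at most $m\leq2k-2$, then $|\oint_M\Phi|\leq CW_{m+1}$.
\end{lemma}

\begin{proof}
The rows of $h$ are linear combinations of the restrictions to $TM$ of the one-forms $du_i$, where $u_i=\partial u/\partial x_i$. Hence $\Phi$ times the area form is a sum of restrictions to $M$ of $(n-1)$-forms
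\[ c(x)\,U^{k+1-j-l}\,\Psi(\nabla u)\,du_{i_1}\wedge\dotsb\wedge du_{i_j}\wedge dx_{i_{j+1}}\wedge\dotsb\wedge dx_{i_{n-1}} \]
with $c\in C^\infty(\oX)$. Their coefficients are Lipschitz, so Stokes' theorem applies. By Lemma~\ref{lem:algebra}, differentiating $c$ contributes at most $CZ_{j,l}$. Differentiating the power of $U$, which is present only if $j+l\leq k$, contributes at most $CZ_{j,l+1}$. Differentiating $\Psi(\nabla u)$ contributes only if $l\geq1$. In that case $j+1\leq k-1$, and the contribution is at most $CZ_{j+1,l-1}$.
\end{proof}

\begin{lemma}
\label{lem:interpolation}
For every $\eps>0$ we have $W_{2k-1}\leq\eps\,\mD_k(u)+C_\eps\|u\|_{L^1(X)}^{k+1}$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}
\label{eqn:step}
W_m\leq\eps W_{m+1}+C_\eps W_{m-1},\qquad 1\leq m\leq2k-1 .
\end{equation}
Let $(j,l)\in\mI$ have weight $m$. There are three cases.

\emph{Case 1: $1\leq l\leq k-j$.} The Cauchy--Schwarz inequality gives $Z_{j,l}^2\leq Z_{j,l+1}Z_{j,l-1}$, which suffices.

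\emph{Case 2: $l=0$.} Integrate $\dv(U^{k+1-j}T_{j-1}\nabla u)$. By~\eqref{eqn:robinflux}, the boundary term has weight at most $m-2$. Lemma~\ref{lem:stokes} gives
\[ Z_{j,0}\leq CZ_{j-1,2}+CW_{m-1}. \]
The pair $(j-1,2)$ has weight $m$ and falls under Case~1.

\emph{Case 3: $l=k+1-j$.} Here $j\leq k-2$ and $l\geq3$. Integrating~\eqref{eqn:div} produces a boundary term of weight at most $m-2$, so
\[ Z_{j,l}\leq\int_X|\nabla u|^{l-2}T_j(\nabla u,\nabla u)+CW_{m-1}. \]
Next integrate $\dv(U|\nabla u|^{l-2}T_j\nabla u)$. The boundary term again has weight at most $m-2$. Since $T_jD^2u=\sigma_{j+1}I-T_{j+1}$ is bounded by $C\sigma_{j+1}$, we obtain
\[ \int_X|\nabla u|^{l-2}T_j(\nabla u,\nabla u)\leq CZ_{j+1,l-2}+CW_{m-1}. \]
The pair $(j+1,l-2)$ has weight $m$ and falls under Case~1.

This proves~\eqref{eqn:step}. Induction on $m$ now gives $W_{2k-1}\leq\eps W_{2k}+C_\eps W_0$. By the compactness of the embedding $W^{1,k+1}(X)\subset L^{k+1}(X)$, we also have $W_0\leq\eps Z_{0,k+1}+C_\eps\|u\|_{L^1(X)}^{k+1}$. Hence
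\[ W_{2k-1}\leq\eps W_{2k}+C_\eps\|u\|_{L^1(X)}^{k+1} \]
for every $\eps>0$. Finally, \eqref{eqn:div} with $(j,l)=(k-1,2)$ and Lemma~\ref{lem:stokes} give $W_{2k}\leq\mD_k(u)+CW_{2k-1}$. The lemma follows by absorption.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compare}]
Integration by parts gives
\[ k\,\mE_k(u)-\mD_k(u)=\oint_Mf\bigl(kB_k(u)-T_{k-1}(\nabla u,\nu)\bigr). \]
Recall that $w=\Lambda U$, that $a=h-\Lambda UL$, and that $B_k$ is standard. Together with~\eqref{eqn:robinflux}, this shows that the integrand is a boundary term of weight at most $2k-2$. The first inequality follows from Lemmas~\ref{lem:stokes} and~\ref{lem:interpolation}.

For the second, solve $\Delta\zeta=1$ in $X$ with $\zeta|_M=0$. Since $\Delta u\geq0$ and $\int\Delta u=\Lambda\oint U$,
\[ \int_XU=\oint_MU\zeta_n+\int_X|\zeta|\,\Delta u\leq C\oint_MU . \qedhere \]
\end{proof}

It remains to reduce the one-sided condition to the exact one. We do this by adding a thin boundary layer which costs no energy in the limit.

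\begin{proof}[Proof of Theorem~\ref{thm:robin}]
In view of~\eqref{eqn:CW}, we need only bound $\mF_k(f)$ from below. We claim that
\begin{equation}
\label{eqn:goal}
\|u\|_{\mY}^{k+1}\leq A\,\mE_k(u)+B\oint_M|u|^{k+1}
\end{equation}
for every admissible $u<0$ with $u_n\leq\Lambda|u|$ on $M$. If $u_n=\Lambda|u|$, this follows from Theorem~\ref{thm:newton} and Proposition~\ref{prop:compare}. The constant $A$ is $2k$ times the constant of Theorem~\ref{thm:newton}, so it does not depend on $\Lambda$.

Suppose next that $u_n<\Lambda|u|$ on $M$. For small $t>0$, choose $\varphi\in C^\infty(\oX)$ with
\[ \varphi=\frac{\Lambda|u|-u_n}{\rho_n+\Lambda t},\qquad \varphi_n=0\qquad\text{on }M, \]
such that $\varphi$ is bounded in $C^2(\oX)$ and bounded below by a positive constant, uniformly in $t$. Put $v=t\varphi e^{\rho/t}$ and $\xi=\nabla\rho+t\nabla\varphi/\varphi$. Then
\[ D^2v=e^{\rho/t}\Bigl(\varphi D^2\rho+tD^2\varphi-\frac t\varphi\nabla\varphi\otimes\nabla\varphi+\frac\varphi t\,\xi\otimes\xi\Bigr), \]
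so $v$ is admissible for small $t$. The function $u+v$ is then admissible and negative, and $(u+v)_n=\Lambda|u+v|$ on $M$. Since $\|v\|_{C^0}=O(t)$ and $[v]=O(1)$, Lemma~\ref{lem:lipschitz} gives $\mE_k(u+v)\to\mE_k(u)$ as $t\to0$. So~\eqref{eqn:goal} holds for $u$. The general case of the claim follows by subtracting a small constant.

Finally, let $f$ satisfy~\eqref{eqn:robin} and let $c>0$. For small $\delta$, the function $u_f^\delta-c$ satisfies the hypotheses of~\eqref{eqn:goal}. By Lemma~\ref{lem:lipschitz} and~\eqref{eqn:barrier}, its energy is $\mE_k(u_f^\delta)+O(c)$, uniformly in $\delta$. Let $\delta\to0$ and then $c\to0$.
\end{proof}

\begin{remark}
\label{rk:sharp}
Let $p\notin\oX$ and $r=\dist(p,M)\to0$. The interior ball condition gives $\langle x-p,\nu\rangle\leq C|x-p|^2$ on $M$. Hence the next two families of solutions of $\sigma_k=0$ satisfy~\eqref{eqn:robin} with a fixed $\Lambda$.

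If $n>2k$, take $u=-|x-p|^{-\gamma}$ with $\gamma=(n-2k)/k$. Then $\mF_k(f)$ and $\oint|f|^{k+1}$ are $O(r^{-\gamma})$, while $\|f\|_{L^t}\geq cr^{(n-1)/t-\gamma}$. So $q$ cannot be replaced by any $t>q$.

If $n=2k$, take $u=\log|x-p|-C$ with $C$ large. Since $|u_n|\leq C(1+r|x-p|^{-2})$, we get $\mF_k(f)=O(|\log r|)$. The norm of $f$ in $\exp L^t$ is at least $c|\log r|^{1-1/t}$. So $(k+1)/k$ cannot be increased.

Lastly, take $u=-1+c_1\eps^{-1}v_\eps$ with $c_1>0$ small and fixed. Then $-1\leq u\leq-\frac12$ and $u_n\leq C\eps^{-1}$. Proposition~\ref{prop:ridges} and Lemma~\ref{lem:lipschitz} give $\mE_k(u)\leq-c\eps^{-k}$ for small $\eps$. Thus $B\geq cA\Lambda^k$ for large $\Lambda$.
\end{remark}

\section{The case $k=2$}
\label{sec:two}

We close with the explicit operator of~\cite[Proposition~1.3]{CW},
\[ B_2(u)=u_n\overline{\Delta}u+\tfrac12Hu_n^2+\tfrac12L(\onabla u,\onabla u), \]
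where $H$ is the mean curvature of $M$. For this operator, a single extra term repairs~\eqref{eqn:question} for all nonpositive data, provided the lower-order term is taken in the interior.

\begin{theorem}
\label{thm:two}
Let $X$ be a bounded smooth domain with $H>0$. There are constants $A,B>0$ such that every nonpositive $f\in C^\infty(M)$ satisfies
\[ A\oint_M\Bigl(f\,\mB_2(f)+\frac12(u_f)_n|\onabla f|^2\Bigr)+B\|u_f\|_{L^1(X)}^3\geq\|f\|_{\mY}^3 . \]
If $\frac12$ is replaced by any $\theta\in[0,\frac12)$, then no such constants exist.
\end{theorem}

\begin{proof}
Here $S=wI$, $V=L\onabla f$ and $\mE_2=\mE_2^\circ+\frac12\oint fL(\onabla f,\onabla f)$. So~\eqref{eqn:ED} becomes
\begin{equation}
\label{eqn:two}
\mE_2(u)+\frac12\oint_Mu_n|\onabla u|^2=\frac12\mD_2(u).
\end{equation}
Apply Theorem~\ref{thm:newton} to $u_f^\delta$ and let $\delta\to0$ to obtain the inequality.

Now let $0\leq\theta<\frac12$. Construct $v_\eps$ as in Proposition~\ref{prop:ridges}, with $\eta<(1-2\theta)c_0/C_0$, and put $u=v_\eps-\max v_\eps$. By~\eqref{eqn:Dsmall}, \eqref{eqn:Slarge} and~\eqref{eqn:two},
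\[ \mE_2(u)+\theta\oint_Mu_n|\onabla u|^2\leq-c\eps . \]
Let $f=u|_M$. Then $\mF_2(f)\leq\mE_2(u)$ and $(u_f)_n\leq u_n$, while $\|u_f\|_{L^1(X)}^3=O(\eps^3)$. Hence the left-hand side of the modified inequality is negative for small $\eps$.
\end{proof}

\end{document}
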